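\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand\qed{\hfill$\Box$\par\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Finite time blow-up of post-gelation solutions\\ of a coagulation equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with the life span of those solutions of the coagulation equation that lose mass through a power law tail, and with the singularities that create or destroy such a tail.

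Smoluchowski's equation for the density $f(x,t)$ of clusters of size $x$ is
\begin{equation}\label{E1}
\partial_t f(x,t)=\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\,dy-f(x,t)\int_0^\infty K(x,y)f(y,t)\,dy.
\end{equation}
We consider throughout the kernels $K(x,y)=(xy)^{\lambda/2}$ with $1<\lambda<2$. Weak solutions then exist for all times (cf. \cite{La}, \cite{No}), and they begin to lose mass at a finite time, the gelation time (cf. \cite{EMP}).

The loss of mass is associated with the power law $x^{-(3+\lambda)/2}$, which carries a constant flux towards $x=\infty$. Escobedo and Vel\'azquez studied the linearisation of (\ref{E1}) around this power law in \cite{EV1}, and around bounded functions having it as a tail in \cite{EV2}. With these tools they constructed in \cite{EV3} classical solutions of (\ref{E1}) such that
\begin{equation}\label{E2}
f(x,t)\sim c(t)\,x^{-\frac{3+\lambda}{2}}\quad\hbox{as } x\to\infty,
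\end{equation}
with $c$ continuous. These solutions are local in time. The reason given in \cite{EV3} is that discontinuities of the flux at infinity at positive times could not be excluded. For the solvable kernel $K=xy$ there are no such discontinuities, since the mass is analytic after the gelation time (cf. \cite{NZ}).

We prove that for $\lambda<2$ they do occur, at least if $8/5\le\lambda\le9/5$ or if $\lambda$ is close to $2$. Take any nonzero, rapidly decaying distribution and add to it a small multiple of a tail (\ref{E2}). The resulting solution loses mass from $t=0$, at an almost constant rate, until a finite time $T_*$. At that time it gels for a second time: a tail strictly heavier than (\ref{E2}) is formed, and the flux jumps to $+\infty$. In particular the solutions of \cite{EV3} are in general not global.

This phenomenon is tied to the critical exponents of the first gelation. The scaling theory of Hendriks, Ernst and Ziff \cite{HEZ} predicts that (\ref{E2}) already holds at the gelation time $T$, that the second moment blows up like $(T-t)^{-(3-\lambda)/(\lambda-1)}$, and that the mass of the gel grows linearly in $t-T$. The estimates in \cite{EMP}, which are integrated in time, are consistent with this picture, but numerical simulations are not (cf. \cite{Lee}). Particular self-similar solutions of the second kind have been obtained for small perturbations of the kernel $xy$ in \cite{BF}, and for the diagonal kernel in \cite{BNV}. We show that in the range of $\lambda$ given above the three predictions fail for every initial datum with a finite fourth moment. For $8/5\le\lambda\le9/5$ the argument is not perturbative.

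The proof has two ingredients. The first one is an inequality between the logarithmic growth rates of two moments, valid for arbitrary size distributions. It says that the front of clusters that travels towards $x=\infty$ before gelation is amplified with respect to the power law (\ref{E2}). It can therefore run over a weak tail of that form.

The second ingredient shows that the tail stays weak until the front arrives. This is not obvious, because very large clusters evolve on arbitrarily short time scales. As explained in \cite{EV2}, the equation behaves near $x=\infty$ as a nonlocal parabolic equation. We find a differential operator in the Laplace variable that turns its linear part into an operator with a maximum principle. This step can be seen as a finite order substitute for the Mellin factorisations used in \cite{BZ} and \cite{EV1}. It rests on an interlacing of zeros and poles that is familiar in the theory of L\'evy processes (cf. \cite{KKP}). The maximum principle holds for all $1<\lambda<2$. It also gives local existence for measure valued data with a power law tail.

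The restriction on $\lambda$ comes only from the first ingredient. We do not decide what happens for the remaining values of $\lambda$.

The paper is organised as follows. Section 2 contains the definitions and the main results. In Section 3 we prove the inequalities for the moments and two auxiliary estimates. Section 4 is devoted to the maximum principle. The three theorems are proved in Sections 5, 6 and 7.

\section{Functional setting and main results.}

We use the notation
\[
\alpha=\frac\lambda2,\qquad \eps=1-\alpha,\qquad \sigma=\alpha-\frac12,\qquad \beta_c=\frac{1+\lambda}2=1+\sigma .
\]
Let $\cM$ be the set of nonnegative measures $f$ on $(0,\infty)$ with $\int(1+x)f(dx)<\infty$, and write $M_n(f)=\int x^nf(dx)$. A \emph{solution} on a time interval $I$ is a weakly continuous family $f(t)\in\cM$, with $M_0+M_1$ locally bounded, such that
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\, f=\frac12\iint(xy)^\alpha\big[\varphi(x+y)-\varphi(x)-\varphi(y)\big]f(dx)f(dy)
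\end{equation}
for all bounded continuous $\varphi$. We write $M_n(t)=M_n(f(t))$.

We recall some standard facts (cf. \cite{La}, \cite{No}). The functions $M_0$ and $M_1$ are nonincreasing, and $f$ is Lipschitz in $t$ for the total variation norm. Since $\alpha<1$, solutions with weakly convergent data and bounded mass converge, along a subsequence, to a solution. Every solution can be continued to $[0,\infty)$.

For $f\in\cM$ and $p>0$ we define
\begin{align*}
\phi(p)&=\int(1-e^{-px})f(dx), & \chi(p)&=pM_1-\phi(p)=\int(e^{-px}-1+px)f(dx),\\
\psi(p)&=\int(1-e^{-px})x^\alpha f(dx), & w(p)&=\frac{\psi(p)}{\sqrt p}.
\end{align*}
For every solution, (\ref{weak}) gives
\begin{equation}\label{phi}
\partial_t\phi=-\tfrac12\psi^2=-\tfrac12\,p\,w^2 .
\end{equation}

We say that a solution is \emph{regular} on $I$ if $w$ extends continuously to $[0,\infty)\times I$. In that case we put $a(t)=w(0,t)$, and (\ref{phi}) shows that the flux at infinity is continuous:
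\begin{equation}\label{flux}
\frac{dM_1}{dt}=-\frac12\,a(t)^2 .
\end{equation}
A solution that satisfies (\ref{E2}) locally uniformly in $t$, with $c$ continuous, is regular, and $a=2\sqrt\pi\,c$. This is the case for the classical solutions of \cite{EV3}. Conversely, by Karamata's theorem, regular solutions satisfy the integrated form of (\ref{E2}), namely $\sqrt{\pi R}\int_R^\infty x^\alpha f(dx,t)\to a(t)$ as $R\to\infty$.

Let $\cS$ be the set of $f\in\cM$ such that $w(p)=a+O(p^{\delta_0})$ as $p\to0$, for some $a>0$ and $\delta_0>0$. Our first result is the following.

\begin{theo}\label{Tloc}
Let $1<\lambda<2$. For every $f_0\in\cS$ there exist $T_0>0$ and a regular solution on $[0,T_0]$ with $f(0)=f_0$.
\end{theo}

In the next two theorems we assume that
\begin{equation}\label{range}
\lambda\in\Big[\frac85,\frac95\Big]\cup(\lambda_0,2).
\end{equation}
The number $\lambda_0<2$ is given by Proposition \ref{Pmom}. So is the exponent $\beta$ below, which depends only on $\lambda$ and satisfies
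\[
1<\beta<\beta_c .
\]

\begin{theo}\label{Tfirst}
Assume (\ref{range}). Let $F_0\in\cM$ with $F_0\ne0$ and $M_4(F_0)<\infty$. There exists $T\in(0,\infty)$ such that every solution on $[0,\infty)$ with datum $F_0$ conserves its mass on $[0,T)$ and satisfies
\begin{align}
&M_2(t)\le C\,(T-t)^{-\frac{2-\beta}{\lambda-\beta}},&& 0\le t<T,\label{R1}\\
&\liminf_{t\uparrow T}\int\min\{x^2,Rx\}\,f(dx,t)\ge c\,R^{2-\beta},&& R\ge1,\label{R2}\\
&M_1(T^-)-M_1(T+h)\ge c\,h^{\frac{\beta-1}{\lambda-\beta}},&& 0<h\le1,\label{R3}
\end{align}
for some positive constants $c$ and $C$.
\end{theo}

The predictions of \cite{HEZ} correspond to these three expressions with $\beta_c$ in place of $\beta$. Since $\beta<\beta_c$, the exponent $\frac{2-\beta}{\lambda-\beta}$ is smaller than $\frac{3-\lambda}{\lambda-1}$, the estimate (\ref{R2}) excludes a bound $f\le Cx^{-(3+\lambda)/2}$ up to the time $T$, and the exponent in (\ref{R3}) is smaller than one.

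We call a regular solution on $[0,T_*)$ \emph{maximal} if it is not the restriction of a regular solution on an interval $[0,T')$ with $T'>T_*$. By Zorn's lemma every regular solution can be extended to a maximal one. The main result of this paper is:

\begin{theo}\label{Tmain}
Let $\lambda$, $F_0$ and $T$ be as in Theorem \ref{Tfirst}, and let $H\in\cS$ be normalised by $w(0)=1$. For all sufficiently small $A>0$, every maximal regular solution with initial datum
\[
f_0=F_0+A\,H
\]
has a finite life span $T_*$. Moreover:

(i) As $A\to0$ we have $T_*\to T$ and $\sup_{t<T_*}|a(t)/A-1|\to0$.

(ii) The estimate (\ref{R2}) holds with $T_*$ in place of $T$. So does (\ref{R3}), for every continuation of the solution beyond $T_*$.
\end{theo}

Thus the flux is close to $A^2/2$ during the whole interval $[0,T_*)$, while the mean flux over $[T_*,T_*+h]$ tends to $+\infty$ as $h\to0$. Suppose for instance that $F_0$ is smooth and compactly supported, and that $H$ is a multiple of $x^{-(3+\lambda)/2}$ smoothly cut off near the origin. Then $f_0$ satisfies the hypotheses of \cite{EV3}, and the classical solution constructed there has no global continuation of the form (\ref{E2}).

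We close this Section with a remark on the constants. The letters $c$ and $C$ denote positive constants that may change from line to line and may depend on the initial data, but never on the small parameter $A$ of Theorem \ref{Tmain}. We write $C_0$ for constants that depend only on $\lambda$ and on an auxiliary exponent $\delta$.

\section{Growth rates of the moments. Some technical results.}

For $F\in\cM$ with $F\ne0$ and $M_3(F)<\infty$ we put
\[
Q_n(F)=\frac12\iint(xy)^\alpha\big[(x+y)^n-x^n-y^n\big]F(dx)F(dy),\qquad
\cR_n(F)=\frac{Q_n(F)/M_n(F)}{Q_2(F)/M_2(F)} .
\]
Notice that $Q_2=M_{1+\alpha}^2$. A self-similar front that left behind the tail (\ref{E2}) would have $\cR_n=(n-\beta_c)/(2-\beta_c)$. The next result shows that this is impossible.

\begin{prop}\label{Pmom}
(i) For all $1<\lambda<2$ and all $F$,
\begin{equation}\label{kminus}
\cR_{1+\alpha}(F)\ge\kappa_-:=\frac49\,(2-\eps)(1-\eps^2)\,\frac{\sin\pi\eps}{\pi\eps}.
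\end{equation}
(ii) There exists $\lambda_0<2$ such that for every $\lambda$ in (\ref{range}) there is $\beta\in(1,\beta_c)$ for which one of the following statements holds:
\begin{align}
&\cR_{1+\alpha}(F)\ge\frac{1+\alpha-\beta}{2-\beta}\quad\hbox{for all }F;\tag{I}\\
&\hbox{for some } b\in(2,3),\quad\cR_b(F)\le\frac{b-\beta}{2-\beta}\quad\hbox{for all }F.\tag{II}
\end{align}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{Pmom}.}
Let $X,X'$ be independent random variables with law $x^{1+\alpha}F(dx)/M_{1+\alpha}$. For $-\eps\le\rho<\alpha$,
\begin{equation}\label{ratio}
\cR_{2+\rho}=\frac{\EE X^\eps\;\EE P(X,X')}{\EE X^{\rho+\eps}},\qquad
P(x,y)=\frac{(x+y)^{2+\rho}-x^{2+\rho}-y^{2+\rho}}{2xy}.
\end{equation}
The critical value of this ratio is
\[
\kappa_c(\rho)=\frac{2+\rho-\beta_c}{2-\beta_c}=1+\frac{2\rho}{1+2\eps}.
\]
By continuity in $\beta$, (I) holds for some $\beta\in(1,\beta_c)$ if $\inf_F\cR_{2-\eps}>\kappa_c(-\eps)$. Likewise (II) holds if $\sup_F\cR_{2+\rho}<\kappa_c(\rho)$ for some $\rho\in(0,\alpha)$.

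\medskip
\emph{Step 1. The cases $\rho=\pm\eps$.}
Let $U,U'$ be uniform on $(0,1)$ and let $V,V'$ be standard exponential variables, all of them independent of each other and of $X,X'$. We have
\[
P(x,y)=\tfrac12(2+\rho)(1+\rho)\,\EE(Ux+U'y)^\rho .
\]
Put $Y=UX/V$ and $Y'=U'X'/V'$. Given $U$ and $X$, the distribution function of $Y$ is $e^{-UX/y}$. Hence $\max\{Y,Y'\}$ has the same law as $(UX+U'X')/V$. For $|r|<1$ it follows that
\[
\EE Y^r=\frac{\Gamma(1-r)}{1+r}\,\EE X^r,\qquad \EE\max\{Y,Y'\}^r=\Gamma(1-r)\,\EE(UX+U'X')^r .
\]
Let $z(u)$, $0<u<1$, be the quantile function of $Y^\eps$. The maximum of two independent uniform variables has density $2u$. Therefore (\ref{ratio}) gives
\begin{align*}
\cR_{2-\eps}&=\frac{(2-\eps)(1-\eps^2)}{2\,\Gamma(1-\eps)\Gamma(1+\eps)}\int_0^1z\,du\int_0^1\frac{2u}z\,du,\\
\cR_{2+\eps}&=\frac{(2+\eps)(1+\eps)^2\,\Gamma(1-2\eps)}{2(1+2\eps)\,\Gamma(1-\eps)^2}\;\frac{\int_0^1z\,du\int_0^12uz\,du}{\int_0^1z^2\,du}.
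\end{align*}
By the Cauchy--Schwarz inequality, the product of integrals in the first line is at least $(\int_0^1\sqrt{2u}\,du)^2=8/9$. This proves (\ref{kminus}).

In a real Hilbert space one has $\langle z,e_1\rangle\langle z,e_2\rangle\le\frac12(\langle e_1,e_2\rangle+\|e_1\|\,\|e_2\|)\|z\|^2$ (Buzano's inequality). So the last quotient in the second line is at most $\frac12+\frac1{\sqrt3}$. It is then enough to have $\Theta_->1$ in order to obtain (I), or $\Theta_+<1$ in order to obtain (II), where
\[
\Theta_-(\eps)=(1+2\eps)\,\kappa_-,\qquad
\Theta_+(\eps)=\Big(\frac12+\frac1{\sqrt3}\Big)\frac{(1+\eps/2)(1+\eps)^2}{1+4\eps}\,\frac{\Gamma(1-2\eps)}{\Gamma(1-\eps)^2}.
\]

The function $\Theta_-$ is a product of log-concave functions. On the other hand,
\[
\log\frac{\Gamma(1-2\eps)}{\Gamma(1-\eps)^2}=\sum_{k\ge2}\frac{\zeta(k)(2^k-2)}k\,\eps^k,
\]
whence $(\log\Theta_+)''\ge2\zeta(2)-\frac94>0$. It therefore suffices to check the end points of the intervals below:
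\begin{gather*}
\Theta_-(2/15)=1.0022\ldots,\qquad\Theta_-(1/5)=1.0058\ldots,\\
\Theta_+(1/10)=0.9967\ldots,\qquad\Theta_+(2/15)=0.998\ldots.
\end{gather*}
Thus (I) holds for $\frac2{15}\le\eps\le\frac15$ and (II) holds for $\frac1{10}\le\eps\le\frac2{15}$. This covers $\frac85\le\lambda\le\frac95$.

\medskip
\emph{Step 2. Small values of $\eps$.}
We take $\rho=1-6\eps$. Since $\EE X^{\rho+\eps}\,\EE X^{\rho-\eps}\ge(\EE X^\rho)^2$,
\[
\frac{\EE X^{\rho+\eps}}{\EE X^\eps}\ge\frac{(\EE X^\rho)^2}{\EE X^{\rho-\eps}\,\EE X^\eps}\ge2\EE X^\rho-\EE X^{\rho-\eps}\,\EE X^\eps=\EE P^*(X,X'),
\]
where $P^*(x,y)=x^\rho+y^\rho-\frac12(x^{\rho-\eps}y^\eps+y^{\rho-\eps}x^\eps)$. Both $P$ and $P^*$ are symmetric and homogeneous of degree $\rho$, and $P^*\le2$ when $x+y=1$. By (\ref{ratio}) it is enough to prove, for small $\eps$, that
\begin{equation}\label{two}
\Delta:=\kappa_c(\rho)P^*-P\ge c\,\eps\qquad\hbox{for }x+y=1,\quad0<y\le\tfrac12 .
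\end{equation}

At $\eps=0$ we have $P=\frac32$, $P^*=\frac12$ and $\kappa_c=3$, so that $\Delta=0$. Write $L_x=-\log x$ and $L_y=-\log y$. Since $\kappa_c=3-16\eps+O(\eps^2)$,
\begin{align}
2\,\partial_\eps\Delta\big|_{\eps=0}&=-16+15(xL_x+yL_y)+3(xL_y+yL_x)+6\Big(\frac{x^2L_x}y+\frac{y^2L_y}x\Big)\label{deriv}\\
&=-16+6\Big(\frac{L_x}y+\frac{L_y}x\Big)-3(x-y)\log\frac xy.\nonumber
\end{align}
With $v=(x-y)^2$ we have
\[
\frac{L_x}y+\frac{L_y}x=4\int_0^1\frac{dr}{(1+r)(1-r^2v)},\qquad(x-y)\log\frac xy=\sum_{k\ge1}\frac{2v^k}{2k-1}.
\]
For $k\ge2$ the coefficient of $v^k$ in (\ref{deriv}) is thus at least $\frac{12}{2k+1}-\frac6{2k-1}>0$. The first four coefficients are $c_0$, $c_0-2$, $c_0$, $c_0$, where $c_0=24\log2-16>0.63$. Moreover $1+v+v^2+v^3\ge\frac72v$, because $v^2+\frac14\ge v$ and $v^3+\frac34\ge\frac32v$. Hence (\ref{deriv}) is at least $c_0-\frac47>0$. Taylor's formula now gives (\ref{two}) for $y\ge y_0:=e^{-12}$.

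For $y<y_0$ we replace $x^{\rho-\eps}y^\eps$ by $x^{\rho-\eps}y_0^\eps$ in $P^*$. This decreases $\Delta$ and makes $\partial_\eps^2\Delta$ bounded uniformly in $y$. In (\ref{deriv}) the term $3xL_y$ becomes $36x\ge18$, so the derivative is again bounded below by a positive constant. This proves (\ref{two}).\qed

We consider next, for a solution $f$, the damped moments $N_n(p,t)=\int x^ne^{-px}f(dx,t)$. By (\ref{weak}), for $n\ge1$,
\begin{equation}\label{damped}
\partial_tN_n=Q_n(e^{-px}f)-\psi\,N_{n+\alpha}.
\end{equation}

\begin{lem}\label{L4}
Let $p,S,B>0$ and $t_1\le t_2$. Suppose that $N_n(p,t_1)\le BS^{n-\beta}$ for $n=2$ and $n=4$, and that
\[
\int_{t_1}^{t_2}N_{1+\alpha}(p,t)^2\,dt\le BS^{2-\beta},\qquad\int_{t_1}^{t_2}N_{1+\alpha}(p,t)\,dt\le BS^\eps .
\]
Then $N_n(p,t_2)\le CS^{n-\beta}$ for $2\le n\le4$, where $C$ depends only on $B$ and $\lambda$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{L4}.}
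By (\ref{damped}) we have $\partial_tN_2\le N_{1+\alpha}^2$, so that $N_2\le2BS^{2-\beta}$ on $[t_1,t_2]$. By H\"older's inequality,
\[
\partial_tN_4\le4N_{1+\alpha}N_{3+\alpha}+3N_{2+\alpha}^2\le7N_{1+\alpha}N_{3+\alpha}\le7N_{1+\alpha}N_2^{\eps/2}N_4^{1-\eps/2}.
\]
Integrating the resulting inequality for $N_4^{\eps/2}$ we obtain the case $n=4$. The other cases follow by interpolation.\qed

The last Lemma of this Section says that the mass stored in large clusters is lost quickly. We will use the inequality
\begin{equation}\label{chipsi}
\frac{\chi(p)}p\le C_0\int_0^p\psi(q)\,q^{-1-\eps}dq .
\end{equation}
It holds because $x^\alpha\int_0^p(1-e^{-qx})q^{-1-\eps}dq$ is comparable to $x\min\{1,(px)^\alpha\}$.

\begin{lem}\label{Lloss}
For every solution on $[t_0,t_0+h]$ and every $p>0$,
\begin{equation}\label{loss}
\frac{\chi(p,t_0)}p\le2\big(M_1(t_0)-M_1(t_0+h)\big)+\frac{C_0\,p^{\lambda-1}}h .
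\end{equation}
In particular, (\ref{R2}) and (\ref{R3}) hold at any time $T$ such that
\begin{equation}\label{R4}
\liminf_{t\uparrow T}\chi(p,t)\ge c\,p^\beta\qquad\hbox{for all }0<p\le1 .
\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{Lloss}.}
Let $G=M_1(t_0)-M_1(t_0+h)$ and $\Phi(q,t)=M_1(t_0)-\phi(q,t)/q$. This function is nonnegative, bounded, and nondecreasing in both variables. By (\ref{phi}),
\[
\int_{t_0}^t\psi(q,t')^2dt'\le2q\,\Phi(q,t).
\]
We have $\Phi(p,t_0)=\chi(p,t_0)/p$, and we may assume that this number is larger than $2G$. Then $\chi(p,t)/p\ge\Phi(p,t)-G\ge\Phi(p,t)/2$ on the whole time interval. By (\ref{chipsi}) and Minkowski's inequality,
\[
(t_2-t_1)\,\Phi(p,t_1)^2\le C_0\,p^{2\sigma}\,\Phi(p,t_2)\qquad\hbox{for }t_0\le t_1<t_2\le t_0+h .
\]
So $\Phi(p,\cdot)$ doubles within a time $2C_0p^{2\sigma}/\Phi$. The successive doubling times add up to at most $4C_0p^{2\sigma}/\Phi(p,t_0)$. Since $\Phi$ is bounded, this number must exceed $h$, and (\ref{loss}) follows.

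Since $\chi(p)$ is comparable to $p^2\int\min\{x^2,x/p\}f(dx)$, (\ref{R4}) implies (\ref{R2}). To obtain (\ref{R3}) we apply (\ref{loss}) on $[t_0,T+h]$, let $t_0\uparrow T$, and take $p^{\lambda-\beta}$ equal to a small multiple of $h$.\qed

\section{A maximum principle near the power law.}

In this Section $\lambda\in(1,2)$ is arbitrary. We write $D=p\,\partial_p$. Since $p^j|\psi^{(j)}|\le j!\,\psi$, every $f\in\cM$ satisfies
\begin{equation}\label{bern}
|D^jw|\le C_j\,w,\qquad r^{-1/2}w(p)\le w(rp)\le r^{1/2}w(p)\quad\hbox{for }r\ge1 .
\end{equation}
Define
\[
\widehat w=2\sqrt p\,\psi'=(2D+1)w,\qquad\cK u(p)=\frac1{\Gamma(\eps)}\int_1^\infty u(pr)(r-1)^{-\alpha}\frac{dr}r .
\]
We have $\psi'(p)=-\Gamma(\eps)^{-1}\int_0^\infty\phi''(p+q)q^{-\alpha}dq$, and $(pu)''=p^{-1}D(D+1)u$ for any function $u$. Therefore (\ref{phi}) implies
\begin{equation}\label{eqw}
\partial_t\widehat w=\cN[w]:=p^{-\sigma}\,\cK D(D+1)(w^2).
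\end{equation}

Fix an integer $J$ such that $c_*:=\frac12+(J-1)\sigma\ge1$, and let $\Pi(z)=\prod_{i=0}^{J-2}(z+\frac12+i\sigma)$. Notice that $(z+c_*)\Pi(z)=(z+\frac12)\Pi(z+\sigma)$. The quantity that satisfies a maximum principle is
\[
\xi=D(D+c_*)\Pi(D)\,w=\tfrac12D\,\Pi(D+\sigma)\,\widehat w .
\]
It depends linearly on $f$ and vanishes for the power law. From (\ref{eqw}) we obtain
\begin{equation}\label{eqxi}
\partial_t\xi=\cN_1[w]:=-\tfrac12\,p^{-\sigma}\,\cT(w^2),\qquad\cT=\cK(\sigma-D)(D+1)D\,\Pi(D).
\end{equation}

We collect some elementary facts. Let
\[
\cI(p)=\int_p^\infty\psi(q)^2q^{-2-\alpha}dq .
\]
By (\ref{bern}),
\begin{equation}\label{crude}
|\cN[w]|+|\cN_1[w]|\le C_0\sqrt p\;\cI(p),\qquad\cI(p/2)+p^{-\alpha}w(p)^2\le C_0\,\cI(p).
\end{equation}
By (\ref{bern}) and interpolation, $\xi\to0$ as $p\to0$ whenever $w$ has a finite limit there. For the same reason, uniform convergence of bounded functions $w$ implies uniform convergence of $\xi$, and every $f\in\cS$ satisfies $|\xi|\le Cp^\delta$ on $(0,\infty)$ for $0<\delta<\delta_0$.

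For $c>0$, the inverse of $D+c$ on functions that are bounded near the origin is
\[
(D+c)^{-1}u(p)=\int_0^1u(pr)\,r^{c-1}dr .
\]
Consequently, if $w$ is bounded and $\cB$ is nondecreasing,
\begin{equation}\label{invert}
|\xi|\le\cB\quad\hbox{implies}\quad|D^jw|\le C_0\,\cB\quad\hbox{for }1\le j\le J+1 .
\end{equation}
In that case we also have $\cT w=\cL\xi$, where
\[
\cL=\cK(\sigma-D)(D+1)(D+c_*)^{-1}.
\]

\begin{lem}\label{Lmax}
Let $u$ be smooth on $(0,\infty)$, with $|u|+|Du|\le C(1+\sqrt p)$. If $u\le0$ and $u(p)=0$ at some point $p$, then $\cL u(p)\ge0$. Moreover $\cL p^z=\ell(z)p^z$ for $0\le z\le\frac12$, with $\ell(z)>0$ if $z<\sigma$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{Lmax}.}
Expanding $(r-1)^{-\alpha}$ in powers of $1/r$ we write $\cK=\sum_{i\ge0}a_i(\alpha+i-D)^{-1}$, with $a_i>0$ and
\[
(\kappa-D)^{-1}u(p)=\int_1^\infty u(pr)\,r^{-\kappa-1}dr .
\]
For $\kappa=\alpha+i$ we have the identity
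\[
\frac{(\sigma-z)(1+z)}{(\kappa-z)(c_*+z)}=1-\frac{(\kappa-\sigma)(1+\kappa)}{c_*+\kappa}\,\frac1{\kappa-z}-\frac{(\sigma+c_*)(c_*-1)}{c_*+\kappa}\,\frac1{c_*+z}.
\]
Since $\kappa>\sigma$ and $c_*\ge1$, each term of $\cL$ is a positive multiple of the identity minus a positivity preserving operator. This gives the first statement. The second one follows from
\[
\ell(z)=\frac{(\sigma-z)(1+z)}{c_*+z}\,\frac{\Gamma(\alpha-z)}{\Gamma(1-z)}.
\]
\qed

We now state the main result of this Section. It requires $w$ to be almost constant only for $p\le p_0$. The rest of the distribution enters through the single number $\cI(p_0)$.

\begin{lem}\label{Ltouch}
Let $0<\delta<\sigma$. There exists $\eta_0\in(0,1)$, depending only on $\lambda$ and $\delta$, with the following property. Let $f\in\cM$, let $A,p_0>0$, and let $\cB(p)=\eta+Bp^\delta+\nu\sqrt p$ with $\eta,B,\nu\ge0$. Assume that
\begin{equation}\label{hyp}
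\frac A2\le w\le2A\ \hbox{ on }(0,p_0],\qquad\nu\sqrt{p_0}\le\eta_0Bp_0^\delta,\qquad\cB(p_0)\le\eta_0A .
\end{equation}
If $|\xi|\le\cB$ on $(0,\infty)$ and $\pm\xi(p)=\cB(p)$ at some point $p$, then
\[
\pm\,\cN_1[w](p)\le C_0\sqrt p\;\cI(p_0).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{Ltouch}.}
For $p\ge p_0/2$ the result follows from (\ref{crude}). Let $p<p_0/2$ and put $\omega=w-w(p)$. Since $\cT1=0$,
\[
\cT(w^2)(p)=2w(p)\,\cL\xi(p)+\cT(\omega^2)(p).
\]
We apply Lemma \ref{Lmax} to $\pm\xi-\cB$. Since $\nu\sqrt p\le\eta_0Bp^\delta$, we obtain for small $\eta_0$
\[
\pm\cL\xi(p)\ge\ell(0)\,\eta+\ell(\delta)Bp^\delta+\ell(\tfrac12)\,\nu\sqrt p\ge\cB(p)/C_0 .
\]

The operator $\cT$ is $\cK$ composed with a linear combination of $D,\dots,D^{J+2}$. On $(0,p_0]$ we have (\ref{invert}), and also $|D^{J+3}w|\le C_0A$ by (\ref{bern}). Interpolation on the intervals $[q/2,q]$ gives $|D^{J+2}w|\le C_0\sqrt{A\cB}$ there. For $1\le r\le p_0/p$ we have $|\omega(pr)|\le C_0\cB(pr)\log r$, and $\cB(pr)\le\min\{\eta_0A,\sqrt r\,\cB(p)\}$. Hence, for such $r$,
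\[
|D^j(\omega^2)(pr)|\le C_0\sqrt{\eta_0}\,A\,\cB(p)\,\sqrt r\,(1+\log r),\qquad1\le j\le J+2 .
\]
This bound is integrable against the kernel of $\cK$, because $\alpha>\frac12$. For $r>p_0/p$ we use instead $|D^j(\omega^2)|\le C_0(w^2+A^2)$. By (\ref{crude}), that region contributes at most $C_0p^\alpha\cI(p_0)$. Altogether
\[
\pm\cT(w^2)(p)\ge\big(C_0^{-1}-C_0\sqrt{\eta_0}\big)A\,\cB(p)-C_0\,p^\alpha\,\cI(p_0).
\]
The first term is nonnegative if $\eta_0$ is small. Since $\alpha-\sigma=\frac12$, the Lemma follows.\qed

\section{Proof of Theorem \ref{Tloc}.}

We use an implicit time discretisation, for which continuity of $w$ at $p=0$ is automatic. We denote by $|g|$ the total variation of a measure $g$.

\begin{lem}\label{Lres}
Let $h>0$ and $f^0\in\cM$, $f^0\neq0$. There exists a unique $f\in\cM$ such that
\begin{equation}\label{res}
f=f^0+h\big(\tfrac12\,g*g-|g|\,g\big),\qquad g=x^\alpha f .
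\end{equation}
The corresponding function $w$ has a finite limit at $p=0$. If $(1+x)f^0$ depends weakly continuously on a parameter, then so does $(1+x)f$, and $w$ depends continuously on it in the supremum norm.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{Lres}.}
For $m>0$ let $k_m(x)=x^\alpha/(1+hmx^\alpha)$, so that $k_m\le1/(hm)$. Equation (\ref{res}) is equivalent to
\[
g=k_m\big(f^0+\tfrac h2\,g*g\big),\qquad|g|=m .
\]
Let $g_m$ be the minimal nonnegative solution of the first equation, possibly infinite, obtained by monotone iteration from zero. It is nonincreasing in $m$, and $|g_m|\le m$ if $hm^2\ge2|f^0|$. Let $m_*=\inf\{m:|g_m|\le m\}$. This number is positive, since $g_m\ge k_mf^0$. By monotone convergence $|g_{m_*}|\le m_*$.

Between two measures $g$ and $g'$, the map that is being iterated has Lipschitz constant at most $(|g|+|g'|)/(2m)$. If we had $|g_{m_*}|<m_*$, it would be a contraction near $g_{m_*}$. It would then have a nonnegative fixed point with $|g|<m$ for some $m<m_*$, which is absurd. So $g_{m_*}$ solves the problem.

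Any other solution $(g,m)$ satisfies $g\ge g_m$, and therefore $m\ge m_*$. If $m>m_*$, then $|g_m|<m$, and the Lipschitz bound forces $g=g_m$, which contradicts $|g|=m$. Hence $m=m_*$ and $g=g_{m_*}$.

The measure $f=(f^0+\frac h2g*g)/(1+hm_*x^\alpha)$ satisfies $\phi=\phi^0-\frac h2\psi^2$. Thus $M_0$ and $M_1$ do not increase, and
\begin{equation}\label{wres}
w^2=\frac2h\,\frac{\phi^0-\phi}p\le\frac2h\,M_1(f^0).
\end{equation}
In particular $w$ has a finite limit at $p=0$, and $\int_R^\infty xf\le CR^{-\sigma}$. We also have $f((0,r])\le f^0((0,r])$ for all $r$. So the measures $(1+x)f$ are tight along a convergent sequence of data, and they converge by uniqueness. The monotone functions $\phi/p$ then converge uniformly, and so does $w$ by (\ref{wres}).\qed

\noindent\textbf{End of the proof of Theorem \ref{Tloc}.}
Let $A$ be the value $w(0)$ for the datum $f_0$. Let $\bar f\in\cS$ be the measure on the positive integers for which $\psi(p)=A\sqrt{1-e^{-p}}$. It is a stationary solution of the coagulation equation with the source $\Sigma=\frac12A^2\delta_1$, because $\frac12\psi^2=\int(1-e^{-px})\Sigma(dx)$.

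We use a continuation argument that joins $\bar f$ to $f_0$. For $\theta\in[0,1]$ let $f^0_\theta=\theta f_0+(1-\theta)\bar f$. For $k\ge1$ let $f^k_\theta$ be the solution of (\ref{res}) with datum $f^{k-1}_\theta+h(1-\theta)\Sigma$. The moments $M_0$ and $M_1$, and hence the functions $\psi$, are bounded uniformly for $kh\le1$. The computation that gave (\ref{eqw}) and (\ref{eqxi}) now gives
\begin{equation}\label{disc}
\widehat w^k-\widehat w^{k-1}=h\,\cN[w^k]+O(h\sqrt p),\qquad\xi^k-\xi^{k-1}=h\,\cN_1[w^k]+O(h\sqrt p),
\end{equation}
where the last terms come from $\Sigma$.

Fix $0<\delta<\min\{\delta_0,\sigma\}$ and $B>0$ such that $|\xi^0_\theta|\le Bp^\delta$ for all $\theta$. We choose successively $p_0$ small, $L$ large and $T_0$ small, all of them independent of $h$ and $\theta$. We claim that for $kh\le T_0$
\begin{equation}\label{claim}
|\xi^k_\theta|\le Bp^\delta+Lkh\sqrt p\ \hbox{ on }(0,\infty),\qquad|w^k_\theta-A|\le A/4\ \hbox{ on }(0,p_0].
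\end{equation}
The set of $\theta$ for which (\ref{claim}) holds is closed, and it contains $0$ because $f^k_0=\bar f$. Let us show that it is open. Put
\[
\eta=\max_{kh\le T_0}\ \sup_{p>0}\big(|\xi^k_\theta|-Bp^\delta-Lkh\sqrt p\big).
\]
If $\theta$ is close to a point of the set, Lemma \ref{Lres} shows that $A/2\le w^k_\theta\le2A$ on $(0,p_0]$, and that $\eta$ is as small as we wish. Then (\ref{hyp}) holds with $\nu=Lkh$.

Suppose that $\eta>0$. The functions $\xi^k_\theta$ are bounded and vanish at $p=0$, so the supremum is attained at some $k\ge1$ and $p>0$. At that point $\pm(\xi^k-\xi^{k-1})\ge Lh\sqrt p$, where $\pm$ is the sign of $\xi^k$. On the other hand, (\ref{disc}) and Lemma \ref{Ltouch} give $\pm(\xi^k-\xi^{k-1})\le Ch\sqrt p$, with $C$ depending on $p_0$ but not on $L$. This is a contradiction if $L>C$. The first inequality in (\ref{claim}) follows.

By (\ref{invert}) we then have $|w^k(p)-\widehat w^k(p_0)|\le C_0Bp_0^\delta$ for $p\le p_0$. By (\ref{disc}) and (\ref{crude}) we have $|\widehat w^k(p_0)-\widehat w^0(p_0)|\le CT_0$. Since $w^0(0)=A$, the second inequality in (\ref{claim}) follows too.

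Hence (\ref{claim}) holds for $\theta=1$. As $h\to0$, the interpolants of $f^k_1$ converge along a subsequence to a solution, by the same compactness as in Section 2. By (\ref{claim}) and (\ref{invert}) the limit satisfies $|Dw|\le Cp^\delta$ for $p\le1$, uniformly in $t$. Since $w$ is continuous for $p>0$, the solution is regular.\qed

\section{Proof of Theorem \ref{Tfirst}.}

The equation is invariant under the change $f(t)\to kf(kt)$. We may therefore assume, here and in the next Section, that $M_2(F_0)=1$.

By (\ref{damped}) we have $\partial_tN_2\le M_1^{2\eps}N_2^{2\alpha}$ for all $p$. Hence there is a maximal interval $[0,T)$ on which $M_2$ is locally bounded, and $M_2(t)\to\infty$ as $t\uparrow T$ if $T<\infty$. On this interval the solution is unique, so that $T$ depends only on $F_0$. Indeed, by \cite[Theorem 2.1]{No}, when $K\le(1+x)(1+y)$ a solution for which $\int(1+x)^2f$ is locally integrable in time coincides with any other solution having the same datum. By Lemma \ref{L4}, $M_4$ is also locally bounded on $[0,T)$. Letting $p\to0$ in (\ref{damped}) we obtain $dM_n/dt=Q_n(f)$ for $1\le n\le3$. In particular the mass is conserved.

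Put $\mu=M_{1+\alpha}$ and define $s(t)$ by $s^{2-\beta}=M_2$, so that $\frac d{dt}s^{2-\beta}=\mu^2$. In case (I) of Proposition \ref{Pmom} the function $\mu s^{\beta-1-\alpha}$ is nondecreasing. In case (II) the function $M_bs^{\beta-b}$ is nonincreasing, and we interpolate $M_2$ between $\mu$ and $M_b$. In both cases $\mu\ge c\,s^{1+\alpha-\beta}$. Consequently
\begin{equation}\label{speed}
\frac{\dot s}s\ge c\,s^{\lambda-\beta},\qquad\mu\le C\,s^\eps\,\frac{\dot s}s .
\end{equation}
The first inequality shows that $T<\infty$ and $T-t\le Cs^{\beta-\lambda}$, which is (\ref{R1}).

The second one gives $\int_0^t\mu\le Cs^\eps$, and then $M_3\le Cs^{3-\beta}$ by Lemma \ref{L4}. So half of the second moment is carried by sizes $x\le Cs$, and
\begin{equation}\label{front}
\chi\big(1/s(t),t\big)\ge c\,s(t)^{-\beta}.
\end{equation}
The function $s$ takes all the values in $[1,\infty)$, and $\partial_t\chi=\frac12\psi^2\ge0$ on $[0,T)$. Thus (\ref{R4}) holds, and Lemma \ref{Lloss} concludes the proof.\qed

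\section{Proof of Theorem \ref{Tmain}.}

Let $f$ be a maximal regular solution on $[0,T_*)$. Its second moment is infinite, so we separate the front from the tail by an exponential cutoff. We set
\[
d=\beta_c-\beta,\qquad\gamma=\eps d,\qquad0<\delta<\min\{\delta_0,\gamma/5\},
\]
where $\delta_0$ is the exponent associated with $H$. Notice that
\[
1+\alpha-\beta=\tfrac12+d,\qquad2-\beta=\tfrac12+\eps+d,\qquad3\gamma\le d<\sigma .
\]
We define $s(t)$ by the ordinary differential equation
\begin{equation}\label{ode}
\frac d{dt}s^{2-\beta}=\mu^2,\quad s(0)=1,\qquad\hbox{where}\quad\mu(t)=N_{1+\alpha}(\varpi(t),t),\quad\varpi=A^{1/3}s^{-1-\gamma}.
\end{equation}
Let $[0,T_1)\subset[0,T_*)$ be its maximal interval of existence. We put $F(t)=e^{-\varpi(t)x}f(t)$ and $m_n(t)=M_n(F(t))$, so that $\mu=m_{1+\alpha}$.

Every measure in $\cM$ satisfies
\begin{equation}\label{Nw}
N_n(p)\le C_0\,w(p)\,p^{\beta_c-n}\qquad\hbox{for }1+\alpha\le n\le4 .
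\end{equation}
Applying this to $H$ we find that $m_n(0)=M_n(F_0)+O(A^{1/3})$ for $1+\alpha\le n\le3$.

We will prove that the following inequalities hold on $[0,T_1)$:
\begin{equation}\label{boot}
\mu\ge c_1s^{1+\alpha-\beta},\qquad|w(p,t)-A|\le\frac A4+B_3\,\mu(t)\sqrt p\quad\hbox{for all }p>0 .
\end{equation}
The constant $c_1$ depends only on $F_0$ and $\lambda$, and $B_3$ depends only on $\lambda$ and $\delta$. They are fixed in Steps 2 and 5. We assume that (\ref{boot}) holds on an interval $[0,t_1]$, and we show that stronger inequalities then hold on it. The constants $c$ and $C$ may depend on $c_1$ and $B_3$, but not on $t_1$. The parameter $A$ is always taken sufficiently small.

\medskip
\emph{Step 1. Upper bounds for the front.}
The first inequality in (\ref{boot}) implies (\ref{speed}). It also implies $\mu\sqrt\varpi\ge c_1A^{1/6}>A$. The second one then gives
\begin{equation}\label{kill}
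\psi(\varpi(t),t)\le C\mu\varpi .
\end{equation}
Fix $t\le t_1$ and put $S=s(t)$ and $p=\varpi(t)$. Let $t'$ be the last time in $[0,t]$ at which $\mu(t')\sqrt p\le A$, or $t'=0$ if there is none. On $(t',t]$, by concavity of $\psi$,
\[
N_{1+\alpha}(p,\cdot)=\psi'(p,\cdot)\le\psi(p,\cdot)/p\le C\mu .
\]
At the time $t'$ we have either $t'=0$ or $w(p,t')\le CA$. In both cases (\ref{Nw}) yields
\[
N_n(p,t')\le C+CAp^{\beta_c-n}\le CS^{n-\beta},\qquad n=2,4,
\]
because $n-\beta_c\le3$ and $3\gamma\le d$. By (\ref{ode}) and (\ref{speed}) we can apply Lemma \ref{L4}. Therefore
\begin{equation}\label{upper}
m_n\le Cs^{n-\beta}\qquad\hbox{for }2\le n\le4 .
\end{equation}

\medskip
\emph{Step 2. Amplification of the front.}
By (\ref{damped}) we have $\dot m_n=Q_n(F)-\psi(\varpi,t)\,m_{n+\alpha}-\dot\varpi\,m_{n+1}$. Using (\ref{kill}), (\ref{upper}) and (\ref{speed}) we obtain
\begin{equation}\label{err}
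|\dot m_n-Q_n(F)|\le CA^{1/3}s^{n-\beta-\gamma}\,\frac{\dot s}s,\qquad1+\alpha\le n\le3 .
\end{equation}
Since $Q_2(F)=\mu^2$, it follows that
\begin{equation}\label{m2}
m_2=s^{2-\beta}\big(1+O(A^{1/3}s^{-\gamma})\big),\qquad\frac{Q_2(F)}{m_2}=(2-\beta)\,\frac{\dot s}s\,\big(1+O(A^{1/3}s^{-\gamma})\big).
\end{equation}
We now apply Proposition \ref{Pmom} to $F(t)$. Let $y_n=m_ns^{\beta-n}$. In the cases (I) and (II) we obtain, respectively,
\[
s\frac{dy_{1+\alpha}}{ds}\ge-CA^{1/3}s^{-\gamma}(1+y_{1+\alpha}),\qquad s\frac{dy_b}{ds}\le CA^{1/3}s^{-\gamma}(1+y_b).
\]
Hence $y_{1+\alpha}\ge\frac12M_{1+\alpha}(F_0)$ in the first case and $y_b\le2M_b(F_0)$ in the second. In the latter we interpolate $m_2$ between $\mu$ and $m_b$. In both cases
\begin{equation}\label{imp1}
\mu\ge2c_1s^{1+\alpha-\beta}
\end{equation}
for some $c_1>0$ that depends only on $F_0$ and $\lambda$. This fixes $c_1$.

Moreover, by (\ref{kminus}),
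\[
Q_{1+\alpha}(F)\ge\kappa_-\frac{\mu^3}{m_2}\ge c\,s^{1+\alpha-\beta}\,\frac{\dot s}s .
\]
So the error in (\ref{err}) is negligible for $n=1+\alpha$, and
\begin{equation}\label{mudot}
\dot\mu\ge\tfrac12Q_{1+\alpha}(F)\ge c\,\mu^3s^{\beta-2}>0 .
\end{equation}

\medskip
\emph{Step 3. The effect of the front on the tail.}
Let $p_0(t)=(A/\mu(t))^{2+\gamma}$. This function is decreasing, and $p_0\le\varpi$. Since $\delta<\gamma/5$,
\begin{equation}\label{p0}
\mu\sqrt{p_0}=A\,p_0^{\gamma/(4+2\gamma)}=o(1)\,Ap_0^\delta\qquad\hbox{as }A\to0,
\end{equation}
uniformly in $t$. We claim that
\begin{equation}\label{Ibound}
\cI(p_0(t),t)\le C_0\,\dot\mu(t).
\end{equation}
Indeed, let $\psi_F(q)=\psi(\varpi+q)-\psi(\varpi)$ be the function $\psi$ associated with $F$. From
\[
(x+y)^{1+\alpha}-x^{1+\alpha}-y^{1+\alpha}=\frac1{\Gamma(-1-\alpha)}\int_0^\infty(1-e^{-qx})(1-e^{-qy})\,q^{-2-\alpha}dq
\]
we deduce that $\int_0^\infty\psi_F^2\,q^{-2-\alpha}dq=2\Gamma(-1-\alpha)Q_{1+\alpha}(F)$. We estimate $\psi(q)$ by (\ref{boot}) for $q\le\varpi$, and by $\psi(\varpi)+\psi_F(q)$ for $q\ge\varpi$. This gives
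\[
\cI(p_0)\le CA^2p_0^{-\alpha}+C\mu^2\varpi^\eps+C_0\,Q_{1+\alpha}(F).
\]
By the lower bound for $\mu$,
\[
\frac{A^2p_0^{-\alpha}}{\mu^3s^{\beta-2}}\le CA^{2\eps-\alpha\gamma}s^{-2\eps d+\alpha\gamma(\frac12+d)}\le CA^\eps,\qquad\frac{\mu^2\varpi^\eps}{\mu^3s^{\beta-2}}\le CA^{\eps/3}.
\]
Then (\ref{Ibound}) follows from (\ref{mudot}).

\medskip
\emph{Step 4. The tail remains close to a power law.}
Fix $B_1>0$ such that the function $\xi$ associated with $H$ is bounded by $B_1p^\delta$. By (\ref{bern}), the one associated with $F_0$ is bounded by $C_0\mu(0)\sqrt p$. We claim that
\begin{equation}\label{xibound}
|\xi(p,t)|\le B_1Ap^\delta+B_2\,\mu(t)\sqrt p\qquad\hbox{for }p>0,\quad t\le t_1,
\end{equation}
where $B_2$ is large and depends only on $\lambda$ and $\delta$. This is true at $t=0$.

Let $\cB$ be the right hand side of (\ref{xibound}) plus an arbitrarily small $\eta>0$. Since $f$ is regular, $\xi$ is bounded and continuous on $[0,\infty)\times[0,t_1]$, and it vanishes at $p=0$. So if $|\xi|$ reaches $\cB$, it does so for the first time at some $t>0$ and some $p\in(0,\infty)$. At that point $\pm\xi=\cB$ and
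\[
\pm\,\cN_1[w]=\pm\,\partial_t\xi\ge B_2\,\dot\mu\sqrt p .
\]
By (\ref{boot}) and (\ref{p0}), the hypotheses (\ref{hyp}) hold with $p_0=p_0(t)$, $B=B_1A$ and $\nu=B_2\mu(t)$. Lemma \ref{Ltouch} and (\ref{Ibound}) give $\pm\cN_1[w]\le C_0\dot\mu\sqrt p$. This is a contradiction if $B_2>C_0$. Letting $\eta\to0$ we obtain (\ref{xibound}).

By (\ref{invert}) it follows that
\begin{equation}\label{wa}
|w(p,t)-a(t)|+|\widehat w(p,t)-a(t)|\le C_0\big(B_1Ap^\delta+B_2\,\mu(t)\sqrt p\big).
\end{equation}

\medskip
\emph{Step 5. The amplitude of the tail.}
We divide $[0,t_1]$ into intervals by means of the times $\tau_j$ at which $\mu=2^j\mu(0)$, and we put $p_j=p_0(\tau_j)$. On the interval that begins at $\tau_j$ we have $p_j\ge p_0(t)$. There (\ref{eqw}), (\ref{crude}) and (\ref{Ibound}) give $|\partial_t\widehat w(p_j,t)|\le C_0\dot\mu\sqrt{p_j}$. By (\ref{p0}) and (\ref{wa}), the oscillation of $a$ on this interval is at most $CAp_j^\delta$. Since $a(0)=A$, summation of the geometric series gives
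\begin{equation}\label{amp}
|a(t)-A|\le CA^{1+2\delta}.
\end{equation}
The term $C_0B_1Ap^\delta$ in (\ref{wa}) is at most $A/16$ for $p\le(A/\mu)^2$, and at most $\mu\sqrt p$ for larger $p$. Therefore
\begin{equation}\label{imp2}
|w-A|\le\frac A8+(C_0B_2+1)\,\mu\sqrt p .
\end{equation}
We take $B_3=C_0B_2+2$.

At $t=0$ the inequalities (\ref{imp1}) and (\ref{imp2}) follow directly from the form of the data. They are stronger than (\ref{boot}). The function $t\mapsto w(\cdot,t)$ is continuous in the supremum norm, because $f$ is regular and $w\le C/\sqrt p$. Hence (\ref{boot}), and all the estimates above, hold on the whole interval $[0,T_1)$.

\medskip
\emph{Step 6. Blow-up.}
By (\ref{speed}) we have $T_1<\infty$ and
\begin{equation}\label{left}
T_1-t\le C\,s(t)^{\beta-\lambda}.
\end{equation}
By (\ref{upper}) and (\ref{m2}), the lower bound (\ref{front}) holds on $[0,T_1)$.

Suppose that $T_1<T_*$. Then $s\to\infty$ as $t\uparrow T_1$, while $w$ is bounded up to the time $T_1$. By (\ref{chipsi}) we would have $\chi\le Cp^{\beta_c}$, which contradicts (\ref{front}). So $T_*=T_1<\infty$.

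Suppose next that $s$ is bounded on $[0,T_*)$. Then $\mu\le M_1^\eps m_2^\alpha$ is bounded too. By (\ref{wa}) and (\ref{amp}), the solution is regular on the closed interval $[0,T_*]$, and $f(T_*)\in\cS$. Theorem \ref{Tloc} would allow us to extend it, against maximality. Hence $s\to\infty$ as $t\uparrow T_*$.

By (\ref{phi}), (\ref{flux}) and (\ref{amp}) we have $\partial_t\chi\ge-A^2p$ on $[0,T_*)$. Given $p\le1$, we integrate this inequality from the time at which $s=1/p$. Using (\ref{front}) and (\ref{left}) we find
\[
\liminf_{t\uparrow T_*}\chi(p,t)\ge c\,p^\beta-CA^2p^{1+\lambda-\beta}\ge\frac c2\,p^\beta,
\]
because $1+\lambda-\beta>\beta$. Lemma \ref{Lloss} now gives part (ii).

The statement about $a(t)$ in part (i) is (\ref{amp}). It remains to prove that $T_*\to T$. Fix $S>1$ and let $t_A$ be the time at which $s=S$. Along a subsequence of any sequence $A\to0$, the times $t_A$ converge to some $\bar t$, and the solutions, continued to $[0,\infty)$, converge weakly to a solution with datum $F_0$. Since $\varpi\le A^{1/3}$, the measures $F(t)$ have the same limit. By (\ref{upper}) and (\ref{m2}), this limit satisfies $M_2\le S^{2-\beta}$ on $[0,\bar t\,]$, with equality at $\bar t$. By Section 6 we have $0<T-\bar t\le CS^{\beta-\lambda}$. Together with (\ref{left}) this gives $\limsup|T_*-T|\le CS^{\beta-\lambda}$. Since $S$ is arbitrary, Theorem \ref{Tmain} is proved.\qed

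\end{document}
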